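\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\def\Rs{\mathbb{R}}
\def\Cs{\mathbb{C}}
\def\Zs{\mathbb{Z}}
\def\ol#1{\overline{#1}}
\def\db{\overline{\partial}}

\title{Hirota difference equation: IST for large data,\\ trace formula and scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The Cauchy problem for the Hirota difference equation is studied for real data of arbitrary size. For summable data the direct problem is proved to be uniquely solvable on the whole compactified spectral plane if and only if the coefficient of the Lax operator is positive. Under this condition the Cauchy problem is globally well posed in $\ell^2$. For summable data the inverse problem is shown to be uniquely solvable, a nonlinear Plancherel identity is derived, and convergence to a linear wave is proved. The sharp rate of decay is found for data with a finite first moment.
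\end{abstract}

\section{Introduction}

The Hirota difference equation \cite{Hirota,Miwa} can be written as
\begin{equation}
(v^{(1)}-v^{(2)})v^{(1,2)}+(v^{(2)}-v^{(3)})v^{(2,3)}+(v^{(3)}-v^{(1)})v^{(3,1)}=0,\label{H}
\end{equation}
where $v$ is a real function of $m\in\Zs^3$ and the superscript $(j)$ stands for the shift $m_j\to m_j+1$. As in \cite{P}, we put $v=u-a_1m_1-a_2m_2-a_3m_3$ with distinct real $a_j$ and decaying $u$. One may rescale $v$ and add to it a multiple of $m_1+m_2+m_3$, so without loss of generality $a_1=0$, $a_2=1$, $a_3=a\neq0,1$. We write $m=(n,t)$, $n\in\Zs^2$, and consider the Cauchy problem $u(n,0)=u_0(n)$. All spaces $\ell^p$ and all sums without limits refer to $n$. Let
\begin{equation}
q=u^{(1)}-u^{(2)},\qquad W=1+q,\qquad \zeta_j=\frac{\ol k-a_j}{k-a_j},
\end{equation}
and $\zeta^n=\zeta_1^{n_1}\zeta_2^{n_2}$, $\zeta^m=\zeta^n\zeta_3^t$. The Lax pair of (\ref{H}) is
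\begin{align}
k\chi^{(1)}+(1-k)\chi^{(2)}&=W\chi,\label{L1}\\
(k-a)\chi^{(3)}&=k\chi^{(1)}-(a+u^{(1)}-u^{(3)})\chi.\label{L2}
\end{align}

The Inverse scattering transform (IST) for this problem was constructed by Pogrebkov \cite{P}. At $t=0$ the normalized Jost solution is defined by
\begin{equation}
\chi=1+G*(q\chi),\qquad G(n,k)=\int\limits_{[-\pi,\pi]^2}\frac{e^{in\cdot\theta}}{P_k(\theta)}\,\frac{d^2\theta}{4\pi^2},\label{J}
\end{equation}
where $P_k=ke^{i\theta_1}+(1-k)e^{i\theta_2}-1$ and $k\in\Omega=\Cs\setminus\{0,1\}$. The scattering data are
\begin{equation}
b(k)=\sum\zeta^{-n}q(n)\chi(n,k),\qquad r(k)=\frac{\sgn\im k}{2\pi i\,\ol k(\ol k-1)}\,b(k),\label{b}
\end{equation}
and the Inverse problem, for a function continuous in $\Omega$, reads
\begin{equation}
\db\chi(m,k)=r(k)\zeta^m\chi(m,\ol k),\qquad \lim_{k\to\infty}\chi(m,k)=1.\label{IP}
\end{equation}
Unique solvability of both (\ref{J}) and (\ref{IP}) is assumed in \cite{P}, and that of the Inverse problem is assumed again in \cite{P2}. The $\db$-dressing of (\ref{H}) was also studied in \cite{Doliwa,Shi}. In \cite{Shi} solvability is proved for kernels of finite rank with nonzero determinant, which does not cover (\ref{IP}).

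More is known for the continuous KPII equation. Its IST was justified for small data by Wickerhauser \cite{Wick}, and Grinevich \cite{Grin} proved that the Jost solutions of large real exponentially decaying potentials are nonsingular. Recently Chen \cite{Chen} proved a Plancherel identity and scattering for large localized data; see \cite{NRT} for the Davey--Stewartson equation. The large data results for KPII do not exclude points where the integral equation degenerates. They also do not transfer to the lattice, where large data can have no $\ell^2$ solution at all (Sec.~3.1). Moreover, even for finitely supported data $r$ has in general singularities $|k|^{-1}$ and $|k-1|^{-1}$. It is then not locally square integrable, and the usual Liouville theorem for generalized analytic functions does not apply.

Here we remove both assumptions of \cite{P} and describe the solution at large times. We call $u$ (or $q$) \emph{admissible} if
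\begin{equation}
W(n)>0\quad\text{for all } n.\label{adm}
\end{equation}
This means that $v^{(1)}-v^{(2)}$ has everywhere the sign that it has at infinity. It is not a smallness condition. The limits of $G$ at $k=0,1$ depend on the direction, so we let $X$ be the Riemann sphere with these two points replaced by circles of directions $S_0$ and $S_1$. We also put
\begin{equation}
H=\sum\bigl(q-\log(1+q)\bigr),\qquad d\mu=\frac{|\im k|\,d^2k}{\pi^2|k|^2|k-1|^2}.
\end{equation}
The following statements are proved below.

\medskip\noindent\textbf{A.} \emph{For real $q\in\ell^1$, Eq.~(\ref{J}) has a unique bounded solution for every $k\in X$ if and only if $q$ is admissible.}

\medskip\noindent\textbf{B.} \emph{For every admissible $u_0\in\ell^2$ the Cauchy problem has exactly one solution with $u(\cdot,t)\in\ell^2$ for all $t\in\Zs$. It stays admissible, depends real analytically on $u_0$, and conserves $H$.}

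\medskip In the remaining statements $u_0\in\ell^1$ is admissible and $u$ is this solution.

\medskip\noindent\textbf{C.} \emph{For all $n$ and $t\geq0$ problem (\ref{IP}) has exactly one bounded solution. It has no zeros, obeys (\ref{L1}) and (\ref{L2}), and $u(m)=\lim_{k\to\infty}k(\chi(m,k)-1)$. If $b(a)\neq0$, then $q(\cdot,t)\notin\ell^1$ for every $t\neq0$. One has $b(a)\neq0$ for an open dense set of admissible data, and for all $u_0\neq0$ if $0<a<1$.}

\medskip\noindent\textbf{D.} \emph{The solution tends to zero as $|m|\to\infty$, and}
\begin{gather}
H=\frac12\int_{\Cs}|b|^2d\mu,\label{Pl}\\
\lim_{t\to\pm\infty}\sum\Bigl|q(n,t)-\int_{\Cs}b\,\zeta^m\,d\mu\Bigr|^2=0.\label{Sc}
\end{gather}

\noindent\textbf{E.} \emph{If $\sum|n||u_0(n)|<\infty$, then $|u(m)|\leq C(1+|m|)^{-1/2}$. There are finitely supported data with $\sup_n|u(n,t)|\geq ct^{-1/2}$, $c>0$, for all large $t$.}

\medskip
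The function $\zeta^m$ solves the linearized equation, so (\ref{Sc}) is scattering to a linear wave, the same in both directions of time. Statement C shows that solvability within the rapidly decaying class, asserted in \cite{P}, fails in general. Statement B supplies a class that is preserved.

Several ideas are borrowed. The $\db$-equation and the interpretation of the time step as a Darboux transformation are from \cite{P}. For $0<a<1$ this step is also the passage to dual weights of a directed polymer \cite{GRSY}. The function $G$ is a version of the incomplete beta kernel of random lozenge tilings \cite{Kenyon,OR}; this suggests the sufficiency of (\ref{adm}), although we use no probability. Differentiation of Fredholm determinants in the spectral parameter is classical \cite{NK}. Bounds that do not depend on the phase, and the derivation of scattering from weak convergence and a Plancherel identity, follow the strategy used for KPII in \cite{Chen}.

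The plan is the following. In Sec.~2 we study the direct problem and prove A and (\ref{Pl}). In Sec.~3 we construct the time step and solve the Inverse problem, which gives B and C. In Sec.~4 we prove (\ref{Sc}) and E, and mention some open problems.

\section{Direct problem}

\subsection{Green's function and Fredholm determinant}

For nonreal $k$ the function $P_k$ has two nondegenerate zeros, $e^{i\theta_j}=1$ and $e^{i\theta_j}=\zeta_j$. For real $k\in\Omega$ its only zero is $\theta=0$, by the case of equality in the triangle inequality, and Taylor expansion gives
\begin{equation}
|P_k(\theta)|\geq c\bigl(|k\theta_1+(1-k)\theta_2|+|\theta|^2\bigr).\label{par}
\end{equation}
So $1/P_k$ is integrable, and $G(n,k)\to0$ as $|n|\to\infty$ for each $k\in\Omega$. Clearly
\begin{equation}
\ol{G(n,k)}=G(n,\ol k),\qquad G(n_1,n_2,k)=G(n_2,n_1,1-k).\label{sym}
\end{equation}
Let $k=|k|e^{i\phi}$, $0\leq\phi\leq\pi$, and $E(n,k)=k^{n_1}(k-1)^{n_2}$. Integration in $\theta_2$ by residues gives
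\begin{align}
G(n,k)&=\frac1{2\pi(1-k)}\int_{\phi_*}^{\phi}e^{in_1(\vartheta-\phi)}\Bigl(\frac{1-|k|e^{i\vartheta}}{1-k}\Bigr)^{n_2-1}d\vartheta\nonumber\\
&=\int_{\ol k}^{k}\frac{E(n,\lambda)}{E(n,k)}\,\gamma(\lambda)\,d\lambda,\qquad \gamma(\lambda)=\frac1{2\pi i\lambda(1-\lambda)},\label{G}
\end{align}
where $\phi_*=-\phi$ for $n_2\geq1$, $\phi_*=2\pi-\phi$ for $n_2\leq0$, and $\lambda=|k|e^{i\vartheta}$. The first integrand has modulus at most one. Together with (\ref{sym}) this shows that $G(n,\cdot)$ is continuous on $X$ and
\begin{equation}
|G(n,k)|\leq1/\max(|k|,|k-1|)\leq2.\label{Gb}
\end{equation}
By the second form in (\ref{G}) the product $EG$ is real, that is, $G=\zeta^n\ol G$. In the upper half-plane $\Cs_+$ we also get
\begin{equation}
\partial(EG)=\gamma E,\qquad \db G=\ol\gamma\,\zeta^n,\qquad G(0,k)=-\omega(k),\label{dG}
\end{equation}
where $\pi\omega(k)$ is the angle under which $[0,1]$ is seen from $k$. The function $\omega$ is harmonic in $\Cs_+$, and $\partial\omega=-\gamma$.

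For real $q\in\ell^1$ let $M_k$ be the operator in $\ell^2$ with kernel
\[
|q(n)|^{1/2}G(n-n',k)|q(n')|^{1/2}\sgn q(n').
\]
By (\ref{Gb}) and dominated convergence it is continuous in the Hilbert--Schmidt norm with respect to $(k,q)\in X\times\ell^1$. Hence
\begin{equation}
\Delta(k)={\det}_2(I-M_k)\exp\Bigl(\omega(k)\sum q\Bigr)
\end{equation}
is jointly continuous and vanishes exactly when $I-M_k$ is not invertible \cite{Simon}. Eq.~(\ref{J}) is equivalent to $(I-M_k)|q|^{1/2}\chi=|q|^{1/2}$, so it is uniquely solvable if and only if $\Delta(k)\neq0$.

For finitely supported $q$ we have $\Delta=\det(I-M_k)$. Here $G$ may be replaced by $EG$, so $\Delta$ is real and $\Delta(\ol k)=\Delta(k)$. For real $k$ the matrix is triangular. Indeed, by (\ref{G}) and (\ref{sym}), $G$ is supported in $n_2\geq1$ if $k<0$, in $n_1,n_2\leq0$ if $0<k<1$, and in $n_1\geq1$ if $k>1$. Thus
\begin{equation}
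\Delta=\prod_nW(n)\ \text{ on }(0,1),\qquad \Delta=1\ \text{ on }\Rs\setminus[0,1].\label{Dr}
\end{equation}
These properties of $\Delta$ extend to all real $q\in\ell^1$ by continuity.

If $\Delta$ has no zeros on $X$, then $\chi$ is bounded uniformly in $n$ and $k$, is continuous on $X$, and $\chi(n,\ol k)=\ol{\chi(n,k)}$. The function $b$ is then bounded and continuous on $X\setminus\{\infty\}$, and $r(\ol k)=\ol{r(k)}$. The same holds for nearby $q$. When $q$ is approximated in $\ell^1$, both $\chi(n,\cdot)$ and $b$ converge uniformly.

\subsection{Solvability of the integral equation}

Let $q$ be finitely supported and $\Delta\neq0$ on $X$. By (\ref{dG}), in $\Cs_+$ we have $\db\chi=r\zeta^n+G*(q\,\db\chi)$, where $r=\ol\gamma b$. Since $G=\zeta^n\ol G$,
\begin{equation}
\zeta^n\ol\chi=\zeta^n+G*(q\,\zeta^n\ol\chi).\label{conj}
\end{equation}
Comparing the two equations we get
\begin{equation}
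\db\chi=r\zeta^n\ol\chi.\label{db}
\end{equation}
By conjugation and continuity across the real axis, (\ref{db}) holds in $\Omega$ in the sense of distributions. By approximation it holds for every real $q\in\ell^1$ with $\Delta\neq0$ on $X$.

Return to finitely supported $q$ and let $\rho=\sum q\chi$. By (\ref{dG}) the $\partial$-derivative of the matrix $(EG)(n-n')$ is the rank one matrix $\gamma E(n)/E(n')$. By (\ref{db}), $\db\rho=r\ol b$. Hence in $\Cs_+$
\begin{equation}
\partial\log\Delta=-\gamma\rho,\qquad \db\partial\log\Delta=-|r|^2.\label{dD}
\end{equation}
Suppose also that $q$ is admissible, and put
\[
\Lambda=\sum\log W,\qquad \Phi=\log\Delta-\omega\Lambda.
\]
The function $\Phi$ is bounded and superharmonic in $\Cs_+$, and by (\ref{Dr}) it vanishes on $\Rs\cap\Omega$. For bounded functions the minimum principle allows finitely many exceptional boundary points \cite{Ransford}. So $\Phi\geq0$, that is,
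\begin{equation}
\Delta(k)\geq e^{\omega(k)\Lambda},\qquad k\in X.\label{low}
\end{equation}

Now let $q$ be any finitely supported admissible potential. Then $\varepsilon q$ is admissible for $0\leq\varepsilon\leq1$. The set of those $\varepsilon$ for which $\Delta>0$ on $X$ is open and contains $0$. It is closed by (\ref{low}). Thus (\ref{low}) holds for $q$, and by truncation for every admissible $q\in\ell^1$. This proves sufficiency in A.

We note one more consequence. For finitely supported admissible $q$, (\ref{dD}) gives $\partial\Phi=\gamma(\Lambda-\rho)$. So the inner normal derivative of $\Phi$ at $k\in(0,1)$ equals $(\Lambda-\rho)/(\pi k(1-k))$, and it must be nonnegative. Since $\rho=b$ on the real axis,
\begin{equation}
b(k)\leq\Lambda,\qquad0<k<1.\label{bL}
\end{equation}
This again extends to all admissible $q\in\ell^1$.

\subsection{Absence of zeros of the Jost solution}

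Let $\mathcal Cf(k)=\pi^{-1}\int f(\lambda)(k-\lambda)^{-1}d^2\lambda$. We use the similarity principle \cite{Vekua}: if $f$ is continuous and $\db f=gf$ with locally bounded $g$, then locally $f=e^\sigma h$, where $h$ is holomorphic and $\sigma$ is continuous. If $g$ is also integrable, one can take $\sigma=\mathcal Cg$ globally. In particular, the zeros of $f\not\equiv0$ are isolated and are counted by the argument principle.

We claim that \emph{if $q\in\ell^1$ is real and $\Delta\neq0$ on $X$, then}
\begin{equation}
\chi(n,\cdot)=e^{s},\qquad s\in C(X),\quad s(\infty)=0,\quad s(\ol k)=\ol{s(k)}.\label{log}
\end{equation}
Consider first the circle $S_0$, with coordinate $\phi$. At $\phi=\pi$ formula (\ref{G}) gives $G=1$ for $n_1=0$, $n_2\geq1$, and $G=0$ otherwise. So at this point $\chi=\prod_{j<n_2}W(n_1,j)$, which is nonzero by (\ref{Dr}). Substituting $k\to\varepsilon k$ in (\ref{db}) and letting $\varepsilon\to0$, we obtain on $S_0$
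\begin{equation}
\frac{d\chi}{d\phi}=\frac b\pi\,e^{-2in_1\phi}\,\ol\chi,\qquad0\leq\phi\leq\pi.\label{ode}
\end{equation}
Hence $\chi$ has no zeros on $S_0$. Let $\nu(n)$ be its winding number there. By conjugation symmetry, $\pi\nu(n)$ is the increment of $\arg\chi$ over $[0,\pi]$.

By (\ref{ode}) the function $F=e^{i\phi}\chi^{(1)}/\chi$ obeys $F'=iF+(\chi'/\chi)(\ol F-F)$. So $(\arg F)'=1$ whenever $F$ is real, and $\arg F$ can cross multiples of $\pi$ only upwards. Since $F$ is real at $0$ and $\pi$, its argument increases by at least $\pi$. This means that $\nu^{(1)}\geq\nu$. On the other hand, (\ref{G}) gives $|G|\leq1/|n_1|$ on $S_0$. So $\chi\to1$ uniformly on $S_0$ as $n_1\to\pm\infty$, and $\nu=0$ for large $|n_1|$. Therefore $\nu\equiv0$.

By (\ref{sym}) the same is true on $S_1$. Since $\chi(n,\infty)=1$, the argument principle shows that $\chi$ has no zeros on $X$. Both winding numbers vanish, so there is a unique continuous logarithm with $s(\infty)=0$. Its uniqueness gives the symmetry in (\ref{log}).

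By (\ref{log}), $\chi>0$ for real $k$. Then (\ref{L1}) at $k=1/2$ gives $W>0$. This proves necessity in A.

\subsection{Trace formula}

Let now $q=u_0^{(1)}-u_0^{(2)}$ with admissible $u_0\in\ell^1$, so that $\sum q=0$ and $\Lambda=-H$. The equality $k(e^{i\theta_1}-e^{i\theta_2})=P_k+1-e^{i\theta_2}$ gives $kG*q=u_0+G*(u_0-u_0^{(2)})$. Hence by (\ref{Gb})
\begin{equation}
\chi=1+u_0/k+O(|k|^{-2}),\qquad k\to\infty,\label{as}
\end{equation}
uniformly in $n$. Next, $\zeta_1-\zeta_2=2i\im k/(k(k-1))$ and
\begin{equation}
b=(\zeta_1-\zeta_2)\sum\zeta^{-n}u_0+\sum\zeta^{-n}q(\chi-1).\label{born}
\end{equation}
So $b=O(1/|k|)$ at infinity, and
\begin{equation}
|r|\leq C\varkappa,\qquad \varkappa(k)=\frac1{|k||k-1|(1+|k|)}.\label{rb}
\end{equation}

Suppose that $u_0$ is finitely supported. By the Riesz decomposition \cite{Ransford}, $\Phi$ is the sum of a Green potential and a harmonic function lying between $0$ and $\Phi$. The latter vanishes by the maximum principle. So (\ref{dD}) gives
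\begin{equation}
\Phi(k)=\frac1\pi\int_{\Cs_+}\log\Bigl(1+\frac{4\im k\,\im\lambda}{|k-\lambda|^2}\Bigr)|r(\lambda)|^2d^2\lambda.
\end{equation}
Put $k=iy$, multiply by $\pi y$ and let $y\to+\infty$. We have $\log\Delta=O(y^{-2})$ by (\ref{Gb}), and $\pi y\,\omega(iy)\to1$. So the left-hand side tends to $H$. On the right the region $|\lambda|>y/2$ is negligible by (\ref{rb}), and dominated convergence applies to the rest. Thus $H=4\int_{\Cs_+}\im\lambda\,|r|^2d^2\lambda$, which is (\ref{Pl}). The measure $\mu$ is finite, so (\ref{Pl}) extends to all admissible $u_0\in\ell^1$ by truncation.

A triangle with base $[0,1]$ is determined by its angles. So $k\mapsto(\zeta_1,\zeta_2)$ maps $\Cs\setminus\Rs$ bijectively onto the torus with the circles $\zeta_1=1$, $\zeta_2=1$, $\zeta_1=\zeta_2$ removed. Since $d\arg k\wedge d\arg(k-1)=\im k\,|k(k-1)|^{-2}d^2k$, this map takes $\mu$ to the normalized Haar measure. Thus the $\zeta^n$ form an orthonormal basis of $L^2(\mu)$, and (\ref{Pl}) is a nonlinear Plancherel identity.

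\section{Darboux transformation and Inverse problem}

\subsection{Time step in $\ell^2$}

Put $A=a+u^{(1)}-u^{(3)}$ and $B=1-a+u^{(3)}-u^{(2)}$. Then $A+B=W$ and $A^{(2)}+B^{(1)}=W^{(3)}$, and (\ref{H}) is equivalent to either of the equalities
\begin{equation}
A^{(2)}B=AB^{(1)},\qquad AW^{(3)}=A^{(2)}W.\label{AB}
\end{equation}
We solve them by means of (\ref{L1}) at $k=a$:
\begin{equation}
a\psi^{(1)}+(1-a)\psi^{(2)}=W\psi.\label{psi}
\end{equation}
Let $y(n)$ equal $n_2$ if $a<0$, $-n_1-n_2$ if $0<a<1$, and $n_1$ if $a>1$. Where $W>0$, Eq.~(\ref{psi}) expresses each value of $\psi$ as a combination, with positive coefficients, of two values on the preceding level of $y$.

Let $D_j\psi=\psi^{(j)}-\psi$. Let $Y$ be the Banach space of real sequences that have a limit at infinity and finite norm $\|\psi\|_\infty+\|D_1\psi\|_2+\|D_2\psi\|_2$. For $u\in\ell^2$ and $G=G(\cdot,a)$ define
\begin{equation}
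K_u\psi=(G^{(1)}-G^{(2)})*(u\psi)+G*(u^{(2)}D_2\psi-u^{(1)}D_1\psi).
\end{equation}
Here $u\psi\in\ell^2$ and the last bracket is in $\ell^1$. By (\ref{par}),
\[
1/P_a\in L^1,\qquad|\theta|/P_a\in L^2,\qquad|\theta|^2/P_a\in L^\infty.
\]
It follows that $K_u\psi$ vanishes at infinity and $\|K_u\|_{Y\to Y}\leq C\|u\|_2$. For finitely supported $u$ we have $K_u\psi=G*(q\psi)$, an operator of finite rank. By approximation $K_u$ is always compact, and $\psi$ solves (\ref{psi}) whenever $\psi-K_u\psi$ is constant.

We need the following vanishing property. \emph{Let $u\in\ell^2$ be real, and let $\psi$ vanish at infinity and obey (\ref{psi}) in a half-plane $y\leq y_0$. Then $\psi=0$ in some half-plane $y\leq y_1$. If $u$ is admissible and (\ref{psi}) holds everywhere, then $\psi\equiv0$.}

Indeed, replace $u$ by zero on a large finite set, and call the result $\tilde u$. The Neumann series gives $\tilde\psi=(I-K_{\tilde u})^{-1}1$ with $1/2\leq\tilde\psi\leq3/2$. In a remote half-plane $W>0$, and $\psi$, $\tilde\psi$ obey the same equation. There each value of $\psi/\tilde\psi$ is a convex combination of two values on the preceding level. As $\psi/\tilde\psi\to0$ for $y\to-\infty$, it vanishes in this half-plane. The last assertion follows by recursion in $y$.

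So for admissible $u$ the operator $I-K_u$ is injective, and hence invertible. The function $\psi=(I-K_u)^{-1}1$ solves (\ref{psi}) and tends to $1$. By recursion in $y$ it is positive, so $\inf\psi>0$. We set
\begin{equation}
u^{(3)}=u^{(1)}+a-a\psi^{(1)}/\psi=u^{(1)}-aD_1\psi/\psi\in\ell^2.\label{step}
\end{equation}
Then $A=a\psi^{(1)}/\psi$ and $B=(1-a)\psi^{(2)}/\psi$. So (\ref{AB}) holds, and $W^{(3)}=WA^{(2)}/A>0$. All these operations are real analytic in $u$.

To prove uniqueness, let $w=u^{(3)}+d\in\ell^2$ be another solution of (\ref{AB}) with the same $u$. It corresponds to $A-d$ and $B+d$. Subtracting the two equations we get
\begin{equation}
Ad^{(1)}+Bd^{(2)}=(1+w^{(1)}-w^{(2)})\,d.\label{d}
\end{equation}
Thus $\psi d$ solves (\ref{psi}) with the potential $w$, and $d=0$ in a half-plane. If $a\notin[0,1]$, (\ref{d}) propagates this to the whole lattice. If $0<a<1$ it does so too, since $d^{(1)}=d^{(2)}=0$ at a point gives $W^{(3)}d=0$ there.

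Eq.~(\ref{H}) is invariant under the reflection
\begin{equation}
\check u(m)=-u(-m),\qquad\check q(n,t)=q(-n-(1,1),-t),\label{refl}
\end{equation}
which preserves admissibility. This gives existence and uniqueness backwards in time. Finally,
\[
(q-\log W)^{(3)}-(q-\log W)=(D_1-D_2)(u^{(3)}-u)-D_2\log(A/a).
\]
The left-hand side is summable, so its Fourier transform is continuous. By the right-hand side this transform lies in $|\theta|L^2$. Since $|\theta|^{-1}\notin L^2$, it vanishes at $\theta=0$. So $H$ is conserved, and B is proved.

Condition (\ref{adm}) cannot simply be dropped from B. Let $0<a<1$ and $u_0=-\delta_{n,0}/(1-a)$, and suppose that $u^{(3)}\in\ell^2$ exists. Comparison with the zero solution, as in (\ref{d}), gives $u^{(3)}=0$ in a half-plane. Then (\ref{AB}) gives recursively $A=aW$ and $B=(1-a)W$ for $y\leq1$. At $n=(-2,0)$ we find $A^{(2)}=a$, $B^{(1)}=-a$ and $W=1$, so (\ref{AB}) reads $0=a$, a contradiction.

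\subsection{Uniqueness for the Inverse problem}

From now on $u_0\in\ell^1$ is admissible. Elementary estimates show that for $|f|\leq\varkappa$ the functions $\mathcal Cf$ are equicontinuous on compact subsets of $\Omega$, and
\begin{equation}
|\mathcal Cf|\leq C\log(2+\varkappa),\qquad\lim_{k\to\infty}k\,\mathcal Cf(k)=\frac1\pi\int f\,d^2k.\label{C}
\end{equation}
We call a solution of (\ref{IP}) \emph{regular} if $\chi=e^s$, where $s$ is bounded and continuous in $\Omega$, $s(\ol k)=\ol{s(k)}$ and $s(\infty)=0$. By (\ref{db}) and (\ref{log}) the Jost solution at $t=0$ is regular.

We prove that \emph{if for a given $m$ there is a regular solution $\chi$, then every bounded solution $\psi$ of the $\db$-equation in (\ref{IP}) that vanishes at infinity is zero.} The function $\ol{\psi(\ol k)}$ solves the same complex linear equation, so we may assume that $\psi(\ol k)=\ol{\psi(k)}$. Then $F=\psi/\chi$ is bounded, is real on the real axis, and obeys $\db F=r\zeta^m(\ol\chi/\chi)(\ol F-F)$. Hence
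\begin{equation}
|\db F|\leq2|r|\,|F-\lambda|\qquad\text{for every }\lambda\in\Rs.\label{F}
\end{equation}
Suppose that $F\not\equiv0$. By the similarity principle and (\ref{C}), $F-\lambda=e^\sigma h$, where $h\not\equiv0$ is holomorphic in $\Omega$, is bounded at infinity and has at most power growth at $0$ and $1$. So $h$ is rational, and $F$ takes every real value finitely many times. By the intermediate value theorem, $F$ has a limit $\lambda_0$ as $k\to0$ along the positive axis.

By (\ref{F}) and (\ref{rb}), the functions $F(\varepsilon k)$, $\varepsilon\to0$, and their $\db$-derivatives are locally uniformly bounded for $k\neq0$. So these functions are locally equicontinuous. Any limit $F_0$ obeys $|\db F_0|\leq C|F_0-\lambda_0|/|k|$ and equals $\lambda_0$ on the positive axis. Hence $F_0\equiv\lambda_0$. Thus $F$ is continuous at $0$, and in the same way at $1$.

Now for real $\lambda\notin\{0,F(0),F(1)\}$ the winding numbers of $F-\lambda$ around $0$, $1$ and $\infty$ vanish, so $F-\lambda$ has no zeros. Therefore $F$ is constant on the real axis. This contradicts the finiteness found above.

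\subsection{Time evolution of the Jost solution}

For a regular solution $\db s=r\zeta^me^{\ol s-s}$. The difference between $s$ and the Cauchy transform of this function is holomorphic in $\Omega$, grows at most logarithmically at $0$ and $1$, and vanishes at infinity. Hence
\begin{equation}
s=\mathcal C(r\zeta^me^{\ol s-s}),\qquad U(m):=\lim_{k\to\infty}k(\chi-1)=\frac1\pi\int r\zeta^me^{\ol s-s}d^2k.\label{s}
\end{equation}
Here $|\zeta^me^{\ol s-s}|=1$ and $U$ is real. By (\ref{as}), $U(n,0)=u_0(n)$.

Suppose that regular solutions exist for some $t$ and all $n$. The functions $k\chi^{(1)}$ and $(1-k)\chi^{(2)}$ obey the same $\db$-equation as $\chi$. With $W=1+U^{(1)}-U^{(2)}$, the difference of the two sides of (\ref{L1}) is bounded and vanishes at infinity. So (\ref{L1}) holds by Sec.~3.2. Consider
\begin{equation}
F=k\chi^{(1)}/\chi=W+(k-1)\chi^{(2)}/\chi.
\end{equation}
This function obeys (\ref{F}) and is continuous on $\Cs$, with $F(0)=0$, $F(1)=W$ and $F/k\to1$ at infinity. The value $F(a)$ is real and differs from $0$ and $W$. By the argument principle $F-F(a)$ has exactly one zero, and it is simple. This zero is $k=a$.

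Thus $(F-F(a))/(k-a)$ is continuous and nonzero on the Riemann sphere, and equals $1$ at infinity. It has a continuous logarithm that vanishes at infinity. Therefore the Darboux transform
\begin{equation}
\chi^{(3)}=\frac{F-F(a)}{k-a}\,\chi=\frac{k\chi^{(1)}-F(a)\chi}{k-a},\label{DT}
\end{equation}
which obeys the $\db$-equation with the coefficient $r\zeta^m\zeta_3$, is a regular solution at time $t+1$. By induction and Sec.~3.2, problem (\ref{IP}) is uniquely solvable for all $t\geq0$. Expansion of (\ref{DT}) at infinity gives
\begin{equation}
U^{(3)}=U^{(1)}+a-a\chi^{(1)}(m,a)/\chi(m,a),\label{U3}
\end{equation}
so (\ref{DT}) is (\ref{L2}) for $U$.

Next we show that
\begin{equation}
U(m)\to0,\qquad\chi(m,k)\to1\qquad\text{as }|m|\to\infty,\ t\geq0,\label{dec}
\end{equation}
locally uniformly in $k\in\Omega$. By (\ref{s}) and (\ref{C}), every sequence $m\to\infty$ has a subsequence along which $s$ converges locally uniformly and $m/|m|$ tends to some $p$. The gradient of the phase of $\zeta^m$ has modulus $2|\sum_jm_j/(k-a_j)|$, and $\sum_jp_j/(k-a_j)$ has at most two zeros. Integration by parts away from these zeros and the points $a_j$ shows that $\zeta^m\to0$ weak-$*$ in $L^\infty$. Since $e^{\ol s-s}$ converges boundedly, both integrals in (\ref{s}) tend to zero. This proves (\ref{dec}).

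Suppose that $U(\cdot,t)=u(\cdot,t)$. By (\ref{dec}) and the vanishing property, $\chi(\cdot,t,a)$ is the function $\psi$ of Sec.~3.1. Then (\ref{U3}) coincides with (\ref{step}). So $U=u$ for all $t\geq0$. This proves the first part of C and, with (\ref{refl}), the decay asserted in D.

\subsection{Loss of rapid decay}

Suppose that $q(\cdot,t)\in\ell^1$ for some $t>0$. For $k\in\Omega$ the sequence $\chi-1-G*(q\chi)$ at time $t$ solves (\ref{L1}) with $W=1$. Its Fourier transform is supported at the zeros of $P_k$, so it is a finite sum of polynomials times characters. By (\ref{dec}) it tends to zero, so it vanishes. Thus $\chi(\cdot,t,k)$ is the Jost solution of $q(\cdot,t)$.

Comparing (\ref{db}) with (\ref{IP}), we see that the scattering data of $q(\cdot,t)$ are $\zeta_3^tb$. By Sec.~2.1 they must be continuous at $k=a$, which forces $b(a)=0$.

For $t<0$ we apply this to $\check u$, whose scattering data are
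\begin{equation}
\check b=\zeta_1\zeta_2\ol b.\label{cb}
\end{equation}
Indeed, $\chi^*(n)=\check\chi(-n-(1,1))$ solves (\ref{J}) with $G(n)$ replaced by $G(-n)$. Multiplying (\ref{conj}) by $q\chi^*$ and summing, we get $\sum q\zeta^n\chi^*=\sum q\zeta^n\ol\chi=\ol b$, which is (\ref{cb}).

If $0<a<1$, then $b(a)\leq-H<0$ for $u_0\neq0$, by (\ref{bL}). For any $a$, the number $b(a)$ is a real analytic function on the open convex set of admissible $u_0\in\ell^1$. Its quadratic term at zero is $\sum q\,(G*q)$. The symbol of this form in $u_0$ is $|e^{i\theta_1}-e^{i\theta_2}|^2\re(1/P_a)\not\equiv0$. So $b(a)\neq0$ on an open dense set, and C is proved.

\section{Large time behavior}

\subsection{Scattering}

Put $\hat q_t=\sum\zeta^{-m}q(m)\in L^2(\mu)$. Then (\ref{Sc}) means that $\hat q_t\to b$ in $L^2(\mu)$. By (\ref{refl}) and (\ref{cb}) it is enough to consider $t\to+\infty$. We know that $\sup_n|q|\to0$ and that $H$ is conserved. So by (\ref{Pl})
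\[
\|\hat q_t\|^2=\sum q^2\to2H=\|b\|^2,
\]
and only weak convergence remains to be proved. By density and conjugation symmetry it suffices to show that
\begin{equation}
\sum q(m)\int g\,\zeta^{-m}d^2k\to\int gb\,d^2k,\qquad g\in C_0^\infty(\Cs_+).\label{weak}
\end{equation}

Let $x=n/t$. Then $\db\zeta^{-m}=-tl\zeta^{-m}$, where
\[
l(x,k)=\frac{x_1}{\ol k}+\frac{x_2}{\ol k-1}+\frac1{\ol k-a}.
\]
We first prove that
\begin{equation}
t\int g\,\zeta^{-m}(\chi-1)\,d^2k=\int\frac{gr}{l}\,d^2k+o(1),\label{osc}
\end{equation}
uniformly for bounded $x$ and for $g$ bounded in $C^2$ and supported in a fixed compact set $K\subset\Cs_+$.

The numerator of the rational function $\ol l$ is a nonzero real polynomial of degree at most two, so its nonreal zeros are simple. By compactness $|l|+|\db l|\geq c>0$ on $K$. Since $l$ takes each value at most three times, the set $\{k\in K:|l|\leq\delta\}$ has area at most $C\delta^2$. In particular, $1/l$ is uniformly integrable, and the integral on the right of (\ref{osc}) is continuous in $x$.

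Let $\delta=t^{-1/2}$ and $\varepsilon_t=\sup_{n,\,k\in K}|\chi-1|$, so that $\varepsilon_t\to0$ by (\ref{dec}). Take $\beta\in C_0^\infty(\Cs)$ equal to $1$ on the unit disk. The part $\beta(l/\delta)g$ of $g$ contributes $O(\varepsilon_t)$ to the left-hand side of (\ref{osc}). For the rest, $f=(1-\beta(l/\delta))g$, integration by parts and (\ref{IP}) give
\begin{equation}
t\int f\zeta^{-m}(\chi-1)\,d^2k=\int\frac{fr\ol\chi}{l}\,d^2k+\int\db\Bigl(\frac fl\Bigr)\zeta^{-m}(\chi-1)\,d^2k.\label{ibp}
\end{equation}
The first term equals $\int gr\,l^{-1}d^2k+O(\delta+\varepsilon_t)$. To the second we apply (\ref{ibp}) once more, with $\db(f/l)$ in place of $f$. The derivatives of $f$ of order $j\leq2$ are $O(|l|^{-j})$, so this term is bounded by
\[
\frac Ct\int_{K\cap\{|l|\geq\delta\}}\bigl(|l|^{-3}+\varepsilon_t|l|^{-4}\bigr)d^2k\leq C(\delta+\varepsilon_t).
\]
This proves (\ref{osc}).

Now fix $g$. For $k\in\Cs_+$ the map $x\mapsto l$ is an orientation preserving affine bijection of $\Rs^2$ onto $\Cs$. So there is $N$ such that $|l|\geq c|x|$ for $|x|\geq N$ and $k\in K$. Take $\eta\in C_0^\infty(\Rs^2)$ equal to $1$ for $|x|\leq N$. For $|n|\geq Nt$, two integrations by parts give $\int g\zeta^{-m}d^2k=O(|n|^{-2})$. So inserting $\eta(n/t)$ into the sum in (\ref{weak}) changes it by $o(1)$.

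By (\ref{L1}), $q\chi=k(\chi-1)^{(1)}+(1-k)(\chi-1)^{(2)}-(\chi-1)$. Since $k\zeta_1=\ol k$ and $(1-k)\zeta_2=1-\ol k$, summation by parts gives
\begin{equation}
\sum\eta q\,\zeta^{-m}=-\sum\eta q\,\zeta^{-m}(\chi-1)-\frac1t\sum\eta_t\,\zeta^{-m}(\chi-1),\label{loc}
\end{equation}
where
\begin{align*}
\eta_t&=t\bigl[\eta(x)-\ol k\,\eta(x_1-t^{-1},x_2)-(1-\ol k)\eta(x_1,x_2-t^{-1})\bigr]\\
&\to\eta_\infty=\ol k\,\partial_{x_1}\eta+(1-\ol k)\partial_{x_2}\eta.
\end{align*}
We integrate (\ref{loc}) against $g$ and use (\ref{osc}). The sums have $O(t^2)$ terms, and $\|q\|_2$ is bounded. So the first sum on the right gives $t^{-1}\sum q\,\Psi(n/t)+o(1)$, with a continuous compactly supported $\Psi$. For smooth $\Psi$ this is $O(\sup_n|u|)+o(1)$, by summation by parts in $q=u^{(1)}-u^{(2)}$, and so tends to zero. The general case follows by uniform approximation of $\Psi$ and the Cauchy--Schwarz inequality.

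The second term on the right of (\ref{loc}) gives a Riemann sum, with the limit $-\int gr\bigl(\int\eta_\infty l^{-1}d^2x\bigr)d^2k$. By the Stokes formula
\[
-\int\frac{\eta_\infty}{l}\,d^2x=-\ol k(\ol k-1)\int d\eta\wedge\frac{dl}{l}=2\pi i\,\ol k(\ol k-1).
\]
By (\ref{b}) the limit equals $\int gb\,d^2k$. This proves (\ref{weak}) and completes the proof of D.

\subsection{Rate of decay}

Let $\sum|n||u_0|<\infty$. By (\ref{refl}) we may assume that $t\geq0$. We first show that the norm
\[
\|b\|_*=\sup_{\Cs_+}\bigl((1+|k|)|b|+|k||k-1||\nabla_kb|\bigr)
\]
is finite. By (\ref{dG}) and (\ref{Gb}), $|k||k-1||\nabla_kG|\leq C(1+|n|)$. For finitely supported data, differentiation of (\ref{J}) gives
\[
q\nabla_k\chi-q\,G*(q\nabla_k\chi)=q\,(\nabla_kG)*(q\chi).
\]
The operator $f\mapsto f-q\,G*f$ has a uniformly bounded inverse in $\ell^1$, because $I-M_k$ has one in $\ell^2$. So $|k||k-1|\,\|q\nabla_k\chi\|_1\leq C\|(1+|n|)q\|_1^2$. Moreover,
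\[
|\nabla_k\zeta^n|\leq\frac{C|n|}{\min(|k|,|k-1|)},\qquad|\chi-1|\leq\frac{C\|q\|_1}{\max(|k|,|k-1|)}.
\]
Now (\ref{born}) bounds $\|b\|_*$. The bound is uniform over large truncations of $u_0$, so it holds in the limit, with the gradient understood almost everywhere. For $u_0=\varepsilon\delta_{n,0}$ and $\varepsilon\to0$ the same estimates give
\begin{equation}
\|b-\varepsilon(\zeta_1-\zeta_2)\|_*=O(\varepsilon^2).\label{small}
\end{equation}

We map $\Cs_+$ onto the unit disk $\mathbb D$ by $z=(k-i)/(k+i)$. Let $z_j$ be the image of $a_j$, and $\Pi=(z-1)\prod_{j}(z-z_j)$. Then
\[
\sum_{j}\frac{m_j\,dk}{k-a_j}=\frac{Q(z)}{\Pi(z)}\,dz,\qquad\db_z\zeta^m=\frac{\ol Q}{\ol\Pi}\,\zeta^m,
\]
where $Q$ is a polynomial of degree at most two that depends on $m$ linearly and injectively. Let $d(z)$ be the minimum of $1$ and the distance from $z$ to the zeros of $Q$. Factoring $Q$, we get $|Q|\geq c|m|d^2$ and $|Q'/Q|\leq2/d$ in the closed disk. Introduce the submultiplicative norm
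\[
[f]=\sup_{\mathbb D}|f|+\sup_{w,\,\delta}\frac1\delta\int_{\mathbb D\cap\{|z-w|<\delta\}}|\nabla f|\,d^2z.
\]
Then for $|m|\geq4$
\begin{equation}
\Bigl|\int_{\mathbb D}\frac{f\zeta^m}{\ol\Pi}\,d^2z\Bigr|\leq C[f]\,|m|^{-1/2}.\label{vdc}
\end{equation}
To see this, put $\delta=|m|^{-1/2}$. Take a Lipschitz cutoff equal to $0$ for $d\leq\delta$ and to $1$ for $d\geq2\delta$, with gradient at most $1/\delta$. The part cut off is $O([f]\delta)$, since the zeros of $\Pi$ are simple. In the rest write $\zeta^m/\ol\Pi=\db_z\zeta^m/\ol Q$ and integrate by parts. The result is at most
\[
\frac C{|m|}\Biggl(\,\int\limits_{|z|=1,\ d\geq\delta}\frac{[f]}{d^2}\,|dz|+\int\limits_{\mathbb D,\ d\geq\delta}\Bigl(\frac{|\nabla f|}{d^2}+\frac{[f]}{d^3}\Bigr)d^2z\Biggr)\leq\frac{C[f]}{|m|\delta},
\]
by summation over dyadic ranges of $d$. This gives (\ref{vdc}).

In the variable $z$ formula (\ref{s}) becomes
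\begin{equation}
u(m)=\re\int_{\mathbb D}\frac{f_b\,e^{\ol s-s}\zeta^m}{\ol\Pi}\,d^2z,\qquad f_b=\mathrm{const}\cdot(\ol k-a)\,b\,\frac{(\ol z-1)^2}{(z-1)^2}.\label{uz}
\end{equation}
Here $|f_b|+|\Pi||\nabla_zf_b|\leq C\|b\|_*$, so $[f_b]\leq C\|b\|_*$. Also, uniformly in $m$,
\begin{equation}
[e^{\ol s-s}-1]\leq C\|b\|_*.\label{es}
\end{equation}
Indeed, $|r|\leq C\|b\|_*(|k|^{-1}+|k-1|^{-1})$, and by (\ref{s})
\[
|s(k)-s(\ol k)|\leq\frac2\pi\int\frac{|\im k|\,|r(\lambda)|\,d^2\lambda}{|k-\lambda||\ol k-\lambda|}\leq C\|b\|_*.
\]
For the last step, note that with $|\lambda|^{-1}$ in place of $|r|$ the integral is invariant under dilations and is bounded for $|k|=1$; the point $1$ is treated alike. Next, $|\db_zs|\leq C\|b\|_*(1+|z|)^2/|\Pi|$ in the whole $z$-plane. This majorant belongs to weak $L^2$ and to $L^p$, $1<p<2$. As $s$ is bounded, $\partial_zs$ is the Beurling transform of $\db_zs$. This transform is bounded in $L^p$ for $1<p<\infty$ \cite{Vekua}, and hence in weak $L^2$ by interpolation. So the integral of $|\nabla_zs|$ over any disk of radius $\delta$ is at most $C\|b\|_*\delta$. This proves (\ref{es}).

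Eqs.~(\ref{vdc})--(\ref{es}) give the upper bound in E:
\begin{equation}
|u(m)|\leq C\|b\|_*(1+\|b\|_*)\,|m|^{-1/2},\qquad|m|\geq4.
\end{equation}
For $u_0=\varepsilon\delta_{n,0}$ they give, together with (\ref{small}),
\begin{equation}
u(m)=\varepsilon\Gamma(m)+O(\varepsilon^2|m|^{-1/2}),\qquad\Gamma(m)=\int_{\Cs}\zeta^md\mu.\label{Gam}
\end{equation}
It remains to bound $\Gamma$ from below. On the torus $\zeta_j=e^{i\theta_j}$, $j=1,2$, the linearized equation gives
\[
\zeta_3=\frac{\zeta_1\zeta_2-a\zeta_2-(1-a)\zeta_1}{a\zeta_1+(1-a)\zeta_2-1}=\exp\bigl(i\theta_2/a+O(\theta_2^2)\bigr),
\]
the last equality being uniform near $\theta=(\pi,0)$. Let $h\geq0$ be a smooth function with $h(0)=1$ and sufficiently small support, and put $g=h(\theta_1-\pi)h(\sqrt t\,\theta_2)$. For $m=(0,-\lfloor t/a\rfloor,t)$ and large $t$ we have $\re\zeta^m\geq1/2$ on the support of $g$. So $|\int g\zeta^md\mu|\geq ct^{-1/2}$.

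This integral is a value of the convolution of $\Gamma(\cdot,t)$ with the Fourier coefficients of $g$, whose $\ell^1$ norm is bounded in $t$. Hence $\sup_n|\Gamma(n,t)|\geq c't^{-1/2}$. By (\ref{Gam}) a bound of the same order holds for $u$ if $\varepsilon\neq0$ is small. This completes the proof of E.

Several questions are left open. We have proved scattering for summable data, while the flow is defined for all admissible data in $\ell^2$. The examples in \cite{Chen} show that for KPII some localization is needed. We have not characterized the range of the map $u_0\mapsto b$. Finally, the line solitons of \cite{P} do not decay, and their perturbations are not covered by our results.

\end{document}
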